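# The maximum size of minimally $k$-connected digraphs of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $k\ge2$ and $n\ge k+1$ we determine the maximum number of arcs in a minimally strongly $k$-connected digraph of order $n$, together with all extremal digraphs. The maximum is $\lfloor (n+k)^2/4\rfloor$ for $n\le 3k-1$ and $2k(n-k)$ for $n\ge 3k-1$. The second range was recently settled by Yu, Gutin, Lai and Zhang. We prove that the same formula holds for minimally $k$-arc-connected digraphs, which gives the exact order threshold in a theorem of Berg and Jordán. Finally, for every $k\ge6$ we disprove Mader's conjecture that a minimally strongly $k$-connected digraph has a vertex with in-degree and out-degree both equal to $k$.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. A digraph is *$k$-strong* if it has at least $k+1$ vertices and remains strongly connected after deleting any set of at most $k-1$ vertices. A digraph with at least two vertices is *$k$-arc-strong* if at least $k$ arcs leave every nonempty proper vertex subset. In both cases *minimally* means that deleting any arc destroys the property. A digraph is *$\ell$-regular* if all its in- and out-degrees equal $\ell$. Throughout, $k\ge2$.

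### Previous results

Mader [5] proved that a minimally $k$-strong digraph of order $n$ has at most $2kn-k(k+1)$ arcs. For $n\ge 4k+\max\{5-k,0\}$ he proved the bound $2k(n-k)$, attained only by the complete bipartite digraph $\overleftrightarrow K_{k,n-k}$.

Yu, Gutin, Lai and Zhang [7] confirmed a conjecture of Mader by proving the bound $2k(n-k)$ for $n\ge3k-1$ and uniqueness for $n\ge3k$. They showed that both thresholds are sharp. Their results leave open the maximum for $k+2\le n\le 3k-2$ and the extremal digraphs for $k+2\le n\le3k-1$. For undirected graphs, the low-order range was treated by Cai [2], who proved the bound $\lfloor(n+k)^2/8\rfloor$.

For minimally $k$-arc-strong digraphs, Dalmazzo [3] proved the bound $2k(n-1)$. Berg and Jordán [1] proved that there is a function $f(k)$ such that the bound $2k(n-k)$ holds for $n\ge f(k)$, and they determined the extremal digraphs in that range.

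### New results

For $n\ge k+1$ let
$$
M(n,k)=\max_{t\in\{0,\dots,k\}}(n-t)(k+t)=
\begin{cases}\lfloor (n+k)^2/4\rfloor,& n\le 3k+1,\\ 2k(n-k),& n\ge 3k-1.\end{cases}
$$
Call $t$ *optimal* if it attains this maximum. For $n\le 3k$ the optimal values are $\lfloor (n-k)/2\rfloor$ and $\lceil (n-k)/2\rceil$. For $n\ge3k$ the only one is $k$.

Given a $(k-t)$-regular digraph $H$ of order $n-t$, form $J_t(H)$ by adding an independent set $T$ of $t$ vertices and all arcs in both directions between $T$ and $H$. Then $J_t(H)$ has $(n-t)(k+t)$ arcs. The examples in [5, 7] are the case where $H$ is a directed cycle.

One further family occurs, only at order $k+3$. A *non-arc* of $D$ is an ordered pair of distinct vertices that is not an arc. Let $B(D)$ be the bipartite graph with two vertices $v^+,v^-$ for each $v\in V(D)$ and an edge $u^+v^-$ for each non-arc $(u,v)$. A digraph $D$ of order $k+3$ is *exceptional* if, for some distinct $u,v$, the components of $B(D)$ are:

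- a path of length 3 from $u^+$ to $v^-$;
- a path of length 1 or 3 from $v^+$ to $u^-$;
- cycles of length at least 6.

**Theorem 1.** *For all $k\ge2$ and $n\ge k+1$, the maximum number of arcs in a minimally $k$-strong digraph of order $n$ is $M(n,k)$. The extremal digraphs are exactly:*

1. *the digraphs $J_t(H)$, where $t$ is optimal and $H$ is $(k-t)$-regular and, if $t<k$, also $(k-t)$-strong;*
2. *when $n=k+3$, the exceptional digraphs.*

The bound for $n\ge3k-1$ and the equality case for $n\ge3k$ are the results of [7]; our proof recovers them. The exact values for $k+2\le n\le3k-2$ and the classification for $k+2\le n\le 3k-1$ are new. For instance, at $n=2k$ the maximum is $\lfloor 9k^2/4\rfloor$, whereas the bound of [5] is $3k^2-k$. At $n=3k-1$ there are exactly two extremal digraphs, $\overleftrightarrow K_{k,2k-1}$ and $J_{k-1}(\overrightarrow C_{2k})$.

**Theorem 2.** *For all $k\ge2$ and $n\ge k+1$, the maximum number of arcs in a minimally $k$-arc-strong digraph of order $n$ is $M(n,k)$. The extremal digraphs are exactly the digraphs $J_t(H)$, where $t$ is optimal and $H$ is any $(k-t)$-regular digraph of order $n-t$.*

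Thus the least possible value of $f(k)$ in the theorem of Berg and Jordán is $3k-1$, and $\overleftrightarrow K_{k,n-k}$ is the unique extremal digraph for $n\ge 3k$.

The two classes therefore have the same extremal function. Their degree structures nevertheless differ. Mader [4] proved that every minimally $k$-arc-strong digraph has a vertex $v$ with $d^+(v)=d^-(v)=k$. He conjectured the same for minimally $k$-strong digraphs and proved it for $k=2$ [6]. The problem is recorded as open for $k\ge3$ in [7].

**Theorem 3.** *For all $k\ge6$ and $N\ge k$ there is a minimally $k$-strong digraph of order $(4k+6)N$ with no vertex $v$ satisfying $d^+(v)=d^-(v)=k$.*

We do not settle this conjecture for $k\in\{3,4,5\}$.

The proofs are self-contained apart from Menger's theorem. Lemma 6 is due to Mader. The idea of charging vertices of fragments to non-arcs, and the counting identities of Section 2, come from [7]. The new ingredient for Theorem 1 is Lemma 7, which also counts the fragment vertices of large degree and makes Mader's forest theorem unnecessary. Section 4 starts from the standard uncrossing argument.

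## 2. Constructions and basic counting

For $N>\ell\ge1$, let $Z(N,\ell)$ be the digraph on $\mathbb Z_N$ with arcs from $i$ to $i+1,\dots,i+\ell$. It is $\ell$-regular. It is also $\ell$-strong: after deleting at most $\ell-1$ vertices, each remaining vertex has an arc to the next remaining vertex in cyclic order. Hence the digraphs $H$ in Theorems 1 and 2 exist for all $n$ and $k$.

**Lemma 4.** *Let $t$ be optimal and let $H$ be $(k-t)$-regular of order $n-t$. Then $J_t(H)$ is minimally $k$-arc-strong. It is minimally $k$-strong if and only if $t=k$ or $H$ is $(k-t)$-strong.*

*Proof.* Since $t$ is optimal, $n-t\ge k$, so all in- and out-degrees are at least $k$. Every arc has an end in $H$, where both degrees equal $k$. Thus minimality is automatic, and only connectivity needs checking.

Delete a set $S$ of at most $k-1$ vertices. Some vertex of $H$ remains, so the result is strongly connected whenever $T\not\subseteq S$. The sets $S\supseteq T$ give exactly the stated condition on $H$.

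Now suppose fewer than $k$ arcs leave a nonempty proper subset $Y$. A set of size $y$ with $1\le y\le k$ is left by at least $y(k+1-y)\ge k$ arcs, and likewise entered by at least $k$ arcs. So $Y$ and its complement both have more than $k$ vertices; in particular $t\ge1$. If $T$ lies on one side, then a vertex of $T$ is incident with more than $k$ arcs leaving $Y$. Otherwise each of the $n-t\ge k$ vertices of $H$ is joined to $T$ by an arc leaving $Y$. Both cases are contradictions. ∎

For the rest of this section, let $D=(V,A)$ have order $n$ and all in- and out-degrees at least $k$. Put
$$
m=n-k,\qquad \varepsilon=|A|-kn,\qquad F=M(n,k)-kn=\max_{t\in\{0,\dots,k\}}t(m-t).
$$
Let
$$R=\{v:d^+(v)>k\},\qquad C=\{v:d^-(v)>k\},\qquad r=|R|,\qquad s=|C|.$$
An arc is *heavy* if its tail is in $R$ and its head is in $C$. Let $h$ be the number of heavy arcs, and let $q$ be the number of arcs from $V\setminus R$ to $V\setminus C$. Inclusion–exclusion gives $|A|=k(n-r)+k(n-s)-q+h$, that is,
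$$
\varepsilon=k(m-k)-k(r+s-2k)+h-q. \tag{1}
$$

All our statements are invariant under reversing every arc. In this section and the next we therefore assume $r\le s$. Put
$$a=s-r,\qquad b=|R\setminus C|,\qquad g=\varepsilon-r(m-r).$$
Let $\alpha$ be the number of non-arcs from $R$ to $V\setminus C$, and $\beta$ the number from $V\setminus R$ to $C$.

There are $r(m-1)-\varepsilon$ non-arcs starting in $R$ and $s(m-1)-\varepsilon$ ending in $C$. There are $rs-(r-b)-h$ non-arcs from $R$ to $C$. Subtracting gives
$$
h=g+b+ra+\alpha,\qquad \beta=\alpha+(m-1)a. \tag{2}
$$

**Lemma 5.** *If $h=0$ and $\varepsilon\ge F$, then $D=J_t(H)$ for an optimal $t$ and a $(k-t)$-regular $H$. In particular, $\varepsilon=F$.*

*Proof.* Since $\varepsilon\ge k(m-k)$, (1) gives $r+s\le2k$. Hence $r\le k$ and $g\ge F-r(m-r)\ge0$. By (2), $g=b=ra=\alpha=0$, and so $r$ is optimal. If $r=0$, then $\varepsilon=0$ and $s=0$. Thus $a=0$ in every case, so $R=C$ and $\beta=0$.

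Consequently $R$ is independent and is joined in both directions to all other vertices. These other vertices have in- and out-degree $k$, so $D-R$ is $(k-r)$-regular. ∎

It remains to treat digraphs that have a heavy arc.

## 3. Proof of Theorem 1

We use the following restatement of the definition.

$(*)$ A digraph of order $m+k$, where $m\ge1$, is $k$-strong if and only if it has an arc from $P$ to $Q$ whenever $P,Q$ are disjoint nonempty vertex sets with $|P|+|Q|\ge m+1$.

Let $D$ be minimally $k$-strong. For each heavy arc $e$, apply $(*)$ to $D-e$ and to $D$, discarding surplus vertices. This gives disjoint sets $P_e,Q_e$, which we fix, such that
$$|P_e|+|Q_e|=m+1\quad\text{and $e$ is the only arc from $P_e$ to $Q_e$.}$$

**Lemma 6** (Mader; see [6]). *Let $e,f$ be distinct heavy arcs. If they have the same head, then $P_e\cap P_f=\varnothing$. If they have the same tail, then $Q_e\cap Q_f=\varnothing$.*

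*Proof.* Let $e=uv$ and $f=u'v$, and suppose $P_e\cap P_f\ne\varnothing$. We have $u\notin P_f$ and $u'\notin P_e$, so no arc goes from $P_e\cap P_f$ to $Q_e\cup Q_f$. By $(*)$, these two sets have total size at most $m$. Hence
$$|P_e\cup P_f|+|Q_e\cap Q_f|\ge m+2.$$
No arc goes from $P_e\cup P_f$ to $(Q_e\cap Q_f)\setminus\{v\}$. So $(*)$ forces $Q_e\cap Q_f=\{v\}$, and $|P_e\cup P_f|\ge m+1$. Within $P_e\cup P_f$, only $u$ and $u'$ send arcs to $v$. Thus $d^-(v)\le n-1-(m-1)=k$, contrary to $v\in C$. The second statement is symmetric. ∎

**Lemma 7.** *With $h_0=h-a$,*
$$
(m-1)h_0+2g\le b(r-2)+b\min\{h_0,r\}+(r-b)\min\{h_0,2r-2\}. \tag{3}
$$

*Proof.* We count the $(m+1)h$ pairs $(e,z)$ with $e$ heavy and $z\in P_e\cup Q_e$.

If $e=uv$ and $z\in P_e\setminus R$, then $(z,v)$ is a non-arc from $V\setminus R$ to $C$. By Lemma 6, this non-arc determines $e$. So there are at most $\beta$ such pairs. Similarly, at most $\alpha$ pairs have $z\in Q_e\setminus C$.

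In the remaining pairs, $z\in P_e\cap R$ or $z\in Q_e\cap C$. Fix $z$. By Lemma 6, the arcs $e$ with $z\in P_e$ have distinct heads in $C\setminus\{z\}$, and those with $z\in Q_e$ have distinct tails in $R\setminus\{z\}$. So the number of remaining pairs involving $z$ is at most

- $r$, if $z\in C\setminus R$;
- $\min\{h,s\}=a+\min\{h_0,r\}$, if $z\in R\setminus C$;
- $\min\{h,r+s-2\}=a+\min\{h_0,2r-2\}$, if $z\in R\cap C$.

These three classes have sizes $a+b$, $b$ and $r-b$. Therefore
$$
(m+1)(h_0+a)\le\alpha+\beta+2ra+br+b\min\{h_0,r\}+(r-b)\min\{h_0,2r-2\}.
$$
By (2), $\alpha+\beta=2(h_0-g-b)+(m+1-2r)a$. After substitution the terms containing $a$ cancel, leaving (3). ∎

**Proposition 8.** *If $m\ge4$ and $\varepsilon\ge F$, then $h=0$.*

*Proof.* We have $\varepsilon\ge2(m-2)\ge m$ and $\varepsilon\le r(m-1)$, so $r\ge2$. Put
$$c=m+1-r,\qquad j=r-c=2r-m-1,\qquad \theta=(r-1)a+\alpha\ge0.$$
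By (2), $h_0=g+b+\theta$. Moreover, $\theta=0$ implies $a=\alpha=\beta=0$ and $h=g+b$.

We use (3) in three ways. Bounding both minima by $h_0$ gives
$$cg+(c-2)\theta\le bj. \tag{4}$$
Bounding the first by $r$ and the second by $h_0$ gives
$$(b+c)g+(b+c-2)\theta+b(b-c)\le 2bj. \tag{5}$$
Bounding the first by $r$ and the second by $2r-2$ gives
$$(m-1)h_0+2g\le 2r(r-1). \tag{6}$$

*Step 1: if $m\ge2k+2$, then $r\le k$.* Inequality (6) is equivalent to $h\le r+s-2\varepsilon/(m-1)$. Also
$$2k(m-k)-(k+1)(m-1)=(k-1)(m-2k-1)>0.$$
As $\varepsilon\ge k(m-k)$, these facts and (1) give
$$k(r+s-2k)\le h<r+s-k-1.$$
Thus $(k-1)(r+s-2k)<k-1$, so $r+s\le2k$ and $r\le k$.

*Step 2: the case $r\le m/2$.* Here $r\le k$, either by Step 1 or because $m\le 2k+1$. Hence $g\ge0$. Since $j<0$ and $c\ge3$, (4) forces $g=b=\theta=0$. Thus $h=0$.

From now on let $r>m/2$. Then $r\ge3$ and $j\ge0$. By Step 1, $m\le2k+1$, so $F=\lfloor m^2/4\rfloor$ and
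$$
g\ge\lfloor m^2/4\rfloor-r(m-r)=\lfloor (j+1)^2/4\rfloor\ge\max\{j,\,2j-2\}. \tag{7}
$$

*Step 3: $c\ge2$.* Substituting $h_0=g+b+\theta$ and $g=\varepsilon+r(1-c)$ in (6) gives
$$(m+1)\varepsilon+(m-1)(b+\theta)\le(m-1)\,r\,(c+1).$$
If $c\le0$, the right side is at most $(m-1)(m+1)$, contradicting $\varepsilon\ge m$.

If $c=1$, then $r=m$, $j=m-1$ and $g=\varepsilon\ge2m-4$. The last display gives $(m-1)(b+\theta)\le4$, so $b+\theta\le1$. Then (4) gives $\varepsilon\le b(m-1)+\theta\le m-1$, again a contradiction.

*Step 4: $b\le c$.* Suppose $b>c$. By (5),
$$cg+b(g-2j+b-c)\le0.$$
If $g\ge2j-1$, both summands are nonnegative. Then $g=0$, so $j=0$ by (7), and $b(b-c)\le0$, which is false.

Otherwise (7) gives $g=2j-2\ge j$, so $g\ge2$ and $2c+b(b-c-2)\le0$. This is false for $b\ge c+2$. For $b=c+1$ it says $c\le1$, contrary to Step 3.

*Step 5: $\theta=0$.* If $c\ge3$, then (4), (7) and Step 4 give $(c-2)\theta\le bj-cg\le0$. If $c=2$, then $j=r-2\ge1$, and (4) gives $2j\le2g\le bj$, so $b=2$. Now (5) reads $4g+2\theta\le4j$, and again $\theta=0$.

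*Step 6: conclusion.* We now have $r=s$, $\alpha=\beta=0$ and $h=g+b$. Suppose $h>0$. As in the proof of Lemma 7, $\alpha=\beta=0$ implies $P_e\subseteq R$ and $Q_e\subseteq C$ for every heavy arc $e$. Hence
$$m+1=|P_e\cup Q_e|\le|R\cup C|=r+b\le r+c=m+1.$$
So $b=c\ge2$, every $P_e$ contains the nonempty set $R\setminus C$, and every $Q_e$ contains the nonempty set $C\setminus R$. By Lemma 6, the heavy arcs have distinct heads and distinct tails.

Fix a heavy arc $e$. Every other heavy arc has its tail in $R\setminus P_e$ or its head in $C\setminus Q_e$. These two sets have total size $2r-(m+1)=j$, so $h\le j+1$. But $h=g+b\ge j+2$, a contradiction. ∎

**Proposition 9.** *If $m\le3$, $\varepsilon\ge F$ and $h>0$, then $D$ is exceptional. Conversely, every exceptional digraph is minimally $k$-strong and has $M(k+3,k)$ arcs.*

*Proof.* Let $e=uv$ be heavy. If $P_e=\{u\}$, then at least $m-1$ non-arcs start at $u$, contrary to $d^+(u)>k$. So $|P_e|\ge2$, and likewise $|Q_e|\ge2$. Hence $m=3$ and $F=2$.

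By $(*)$, a digraph $D'$ of order $k+3$ is $k$-strong exactly when $B(D')$ has maximum degree at most 2 and no 4-cycle. In $B(D)$, the vertex $x^+$ has degree $k+2-d^+(x)$, and $x^-$ has degree $k+2-d^-(x)$.

Let $x\in R$ and $y\in C$ be distinct, so that $x^+$ and $y^-$ have degree at most 1. If $(x,y)$ is a non-arc, then the edge $x^+y^-$ is a component of $B(D)$. If $xy$ is an arc, minimality says that adding the edge $x^+y^-$ creates a 4-cycle. In both cases $x^+$ and $y^-$ are the two ends of a path component, of length 1 or 3 respectively.

Applying this to pairs involving $u$ or $v$ gives $R,C\subseteq\{u,v\}$ and $d^+(u)=d^-(v)=k+1$. Since $\varepsilon\ge2$, we get $R=C=\{u,v\}$. Thus $B(D)$ has the two required path components, and all its other vertices have degree 2. So $D$ is exceptional.

Conversely, an exceptional digraph is $k$-strong and has $\varepsilon=2$. Deleting a heavy arc creates a 4-cycle in $B(D)$, and deleting any other arc creates a vertex of degree 3. ∎

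Theorem 1 follows from Lemmas 4 and 5 and Propositions 8 and 9. ∎

*Remark.* There are no exceptional digraphs for $k=2$, since the two paths leave only 2 or 4 vertices of $B(D)$. They exist for every $k\ge3$. Take vertices $u,v,x,y,z_1,\dots,z_{k-1}$ and the paths $u^+x^-y^+v^-$ and $v^+u^-$. Write $z_0^+=x^+$ and $z_0^-=y^-$, and join $z_i^+$ to $z_{i+1}^-$ and $z_{i+2}^-$ for all $i\in\mathbb Z_k$.

## 4. Proof of Theorem 2

Since $2k(n-k)\le M(n,k)$, Theorem 2 follows from Lemmas 4 and 5 and the next statement.

**Proposition 10.** *A minimally $k$-arc-strong digraph $D$ with a heavy arc has fewer than $2k(n-k)$ arcs.*

*Proof.* By (1), we must show that
$$\Delta:=2k(n-k)-|A|=k(r+s)+q-h-2k^2$$
is positive.

*Step 1: uncrossing.* Write $d^+(Y)$ for the number of arcs leaving $Y$, and call $Y$ *tight* if $d^+(Y)=k$. By minimality, every arc leaves a tight set. Choose a family $\mathcal L$ of tight sets such that every heavy arc leaves some member. Take $|\mathcal L|$ minimum and, subject to this, $\sum_{Y\in\mathcal L}|Y|^2$ maximum. Each member then has a *private arc*: a heavy arc that leaves it and no other member.

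Sets $Y,Z$ *cross* if $Y\cap Z$, $Y\setminus Z$, $Z\setminus Y$ and $V\setminus(Y\cup Z)$ are all nonempty. We have
$$d^+(Y)+d^+(Z)=d^+(Y\cap Z)+d^+(Y\cup Z)+\mu,$$
where $\mu$ counts the arcs between $Y\setminus Z$ and $Z\setminus Y$. If tight sets $Y,Z$ cross, it follows that $Y\cap Z$ and $Y\cup Z$ are tight and $\mu=0$. Every arc leaving $Y$ or $Z$ then leaves $Y\cap Z$ or $Y\cup Z$. By the choice of $\mathcal L$, no two members cross.

Call the members of $\mathcal L$ and their complements *shores*. Let $X_1,\dots,X_L$ be the inclusion-minimal shores. Every shore contains $X_i$ or is disjoint from it; otherwise, as the two do not cross, that shore or its complement would be a proper subset of $X_i$. Hence the $X_i$ are pairwise disjoint, and no heavy arc has both ends in one $X_i$. Also $L\ge2$, since both a member and its complement contain a minimal shore.

Let $r_i=|R\cap X_i|$ and $s_i=|C\cap X_i|$, and let $q_i$ count the arcs from $X_i\setminus R$ to $X_i\setminus C$. Let $r_0$ and $s_0$ count the vertices of $R$ and of $C$ outside $\bigcup_i X_i$. Define $Y_i\in\mathcal L$ and $\ell_i$ as follows.

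- If $X_i\in\mathcal L$, put $Y_i=X_i$, and let $\ell_i$ count the arcs leaving $X_i$ whose tail is not in $R$.
- Otherwise put $Y_i=V\setminus X_i$, and let $\ell_i$ count the arcs entering $X_i$ whose head is not in $C$.

In both cases these $\ell_i$ arcs leave $Y_i$ and are not heavy, so $\ell_i\le k-1$.

*Step 2: a local inequality.* We claim that, for $1\le i\le L$,
$$k(r_i+s_i)+q_i+\ell_i\ge k^2+k, \tag{8}$$
with equality only if $r_i=s_i=1$ and $|X_i|=k+1$.

By symmetry assume $Y_i=X_i$. Write $x=|X_i|$ and $p=|R\cap C\cap X_i|$. A heavy arc leaves $X_i$, so $r_i\ge1$ and
$$kx<\sum_{v\in X_i}d^+(v)\le x(x-1)+k.$$
This gives $x\ge k+1$. At least $k$ arcs enter $X_i$ and exactly $k$ leave it. So the in-degrees on $X_i$ also sum to more than $kx$, and $s_i\ge1$.

If $s_i>k$, then (8) holds strictly. Suppose $s_i\le k$. Counting the arcs with tail in $X_i\setminus R$ gives
$$k(x-r_i)\le q_i+\ell_i+s_i(x-r_i)-(s_i-p).$$
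This rearranges to
$$k(r_i+s_i)+q_i+\ell_i\ge k^2+k+(k-s_i)(x-k-1)+(r_is_i-p).$$
The last two terms are nonnegative, since $p\le\min\{r_i,s_i\}$. If both vanish, then $r_i=s_i=1$ and, as $k\ge2$, also $x=k+1$. This proves the claim.

Summing (8) and using $q\ge\sum_i q_i$, we obtain
$$\Delta\ge k(r_0+s_0)+L(k^2+k)-2k^2-\Big(h+\sum_{i=1}^L\ell_i\Big). \tag{9}$$

If $|\mathcal L|=1$, then $L=2$, $h+\ell_1\le k$ and $\ell_2\le k-1$, so $\Delta>0$. Assume from now on that $|\mathcal L|\ge2$.

The sets $Y_i$ are then distinct. Indeed, if $Y_i=Y_{i'}$ with $i\ne i'$, then $X_i$ and $X_{i'}$ are complementary and hence are the only shores. Both would belong to $\mathcal L$, giving $Y_i=X_i\ne X_{i'}=Y_{i'}$. Counting arcs that leave members now gives
$$h+\sum_{i=1}^L\ell_i\le k|\mathcal L|. \tag{10}$$

*Step 3: the size of $\mathcal L$.* Let $\mathcal L'$ consist of the members disjoint from $X_1$, and $\mathcal L''$ of those containing $X_1$. Any two members of $\mathcal L'$ are disjoint or nested. If $u$ is the tail of a private arc of $Y\in\mathcal L'$, then $Y$ is the smallest member of $\mathcal L'$ containing $u$, since the arc would also leave any smaller one.

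Thus private arcs of different members of $\mathcal L'$ have different tails. Two such tails cannot lie in the same $X_i$, because the vertices of $X_i$ belong to the same members. No such tail lies in $X_1$. The same argument applies to heads and the complements of members of $\mathcal L''$. Therefore
$$|\mathcal L'|\le r_0+L-1,\qquad |\mathcal L''|\le s_0+L-1. \tag{11}$$
Combining (9), (10) and (11) gives
$$\Delta\ge L(k^2+k)-2k^2-2k(L-1)=(L-2)(k^2-k)\ge0.$$

*Step 4: excluding equality.* Suppose $\Delta=0$. Then $L=2$, and equality holds in (8), (10) and (11). In particular, $|X_i|=k+1$ and $r_i=s_i=1$ for $i=1,2$, and $|\mathcal L|=r+s-2$. Equality in (10) means that $Y_i$ has exactly $k-\ell_i$ private arcs and that every other member has $k$ private arcs.

Each member contains exactly one of $X_1,X_2$. Applying Step 3 also with $X_1$ and $X_2$ interchanged gives $|\mathcal L'|,|\mathcal L''|\le\min\{r,s\}-1$. Hence $r=s$ and $|\mathcal L'|=|\mathcal L''|=r-1$.

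By these two applications of Step 3, private arcs of different members of $\mathcal L'$ have different tails in $R\setminus X_1$ and different heads in $C\setminus X_2$. Both sets have size $|\mathcal L'|$. So all private arcs of a given member have the same tail and the same head. As $D$ has no parallel arcs, each member of $\mathcal L'$ has exactly one private arc. The same holds for $\mathcal L''$.

Since $k\ge2$, it follows that $\mathcal L=\{Y_1,Y_2\}$, $r=s=2$ and $\ell_1=\ell_2=k-1$. Exactly one member contains $X_1$. So either $Y_i=X_i$ for both $i$, or $Y_i=V\setminus X_i$ for both $i$. By symmetry assume the former.

The vertex of $R\cap X_i$ sends exactly one arc out of $X_i$, so its out-degree is $k+1$. Hence $\varepsilon=2$. But $\Delta=0$ and $n\ge2k+2$ give $\varepsilon=k(n-2k)\ge2k>2$, a contradiction. ∎

## 5. Proof of Theorem 3

### The construction

Fix $k\ge6$ and $N\ge k$. For $i\in\mathbb Z_{2N}$ take a set $K_i=\{x_{i,1},\dots,x_{i,k}\}$ and a vertex $w_i$. Take also $N$ vertices $z_i$, whose subscripts are read modulo $N$. These are the *unprimed* vertices.

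For each unprimed vertex $v$ add a new vertex $v'$, and put $v''=v$. The total order is $(4k+6)N$. The *mirror* of an arc $u\to v$ is $v'\to u'$.

Call a pair $(i,j)$ *special* if $j=k$ and $i\in\{0,\dots,N-1\}$. The digraph $D$ has the following arcs, for all $i$, together with their mirrors.

- **(a)** All arcs inside $K_i$, and all arcs from $K_i$ to $w_i$.
- **(b)** For $1\le j\le k$: the arc $w_{i-j}\to x_{i,j}$ if $(i,j)$ is not special, and the arc $x'_{i,j}\to x_{i,j}$ if it is special. The latter arc is its own mirror.
- **(c)** The arcs $x_{i,1}\to z_i$ and $x_{i,2}\to z_i$.
- **(d)** The arcs $w_{2i+l}\to z_i$ for $0\le l\le k-5$.
- **(e)** For $3\le j\le k$: the arc $x_{i,j}\to z'_{i+j}$ if $(i,j)$ is not special, and the arc $x_{i,j}\to w'_{i-j}$ if it is special.

The map $v\mapsto v'$ is an isomorphism from $D$ to its reverse.

### Degrees

Every unprimed vertex has in-degree exactly $k$. Indeed, $x_{i,j}$ receives $k-1$ arcs from (a) and one from (b). The vertex $w_i$ receives $k$ arcs from (a). The vertex $z_i$ receives four arcs from (c) and $k-4$ from (d).

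Every unprimed vertex has out-degree greater than $k$:

- The vertex $x_{i,j}$ sends $k$ arcs in (a) and one in (c) or (e).
- For each $j\in\{1,\dots,k\}$, the vertex $w_i$ sends an arc to $x_{i+j,j}$ by (b), or to $x'_{i+j,j}$ by the mirror of (e). It also sends at least one arc in (d), because $k-5\ge1$.
- The vertex $z_i$ sends $2(k-2)-1\ge k+1$ mirrors of arcs in (e).

By symmetry, every primed vertex has out-degree $k$ and in-degree greater than $k$. So no vertex has both degrees equal to $k$.

### Minimality

We show that $D-e$ is not $k$-strong for any arc $e$. This is clear from the degrees if $e$ has an unprimed head or a primed tail. The remaining arcs are those in (e) and their mirrors.

By symmetry, let $e$ be the arc in (e) with tail $x_{i,j}$, and put $P=\{x_{i,1},x_{i,2},x_{i,j}\}$. In $D-e$, every arc leaving $P$ ends in $(K_i\setminus P)\cup\{w_i,z_i\}$. Deleting these $k-1$ vertices leaves no path from $P$ to the head of $e$.

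### Connectivity

Let $S$ be a set of at most $k-1$ vertices. We show that $D-S$ is strongly connected. Call a vertex *surviving* if it is not in $S$. Put $W=\{w_i:i\in\mathbb Z_{2N}\}$, and let $W'$ be its primed copy.

For $1\le j\le k$ define the path
$$
\Pi_{i,j}=\begin{cases}w_{i-j}\to x_{i,j}\to w_i,&(i,j)\text{ not special},\\
w_{i-j}\to x'_{i,j}\to x_{i,j}\to w_i,&(i,j)\text{ special}.\end{cases}
$$
These paths form a subdivision of the $k$-strong digraph $Z(2N,k)$ with branch vertices $W$. By Menger's theorem, every ordered pair of vertices of $W$ is joined by $k$ internally disjoint paths. So $W\setminus S$ lies in one strong component of $D-S$. By symmetry, so does $W'\setminus S$.

For $0\le i<N$, the paths
$$w_{i-k}\to x'_{i,k}\to x_{i,k}\to w'_{i-k}$$
are pairwise disjoint, and so are the paths
$$w'_i\to x'_{i,k}\to x_{i,k}\to w_i.$$
As $N\ge k$, one path of each kind avoids $S$. Hence $(W\cup W')\setminus S$ lies in a single strong component $\Gamma$ of $D-S$. We finish in three steps, with all reachability taken in $D-S$.

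1. For fixed $i$, the $k$ paths $\Pi_{i,j}-w_i$ from $W$ to $K_i$ are pairwise disjoint, so one avoids $S$. Since $K_i$ is complete, every surviving $x_{i,j}$ is reachable from $\Gamma$. Symmetrically, every surviving $x'_{i,j}$ reaches $\Gamma$.

2. Each $z_i$ has $k$ in-neighbours among the vertices of types $w$ and $x$, and more than $k$ out-neighbours of type $x'$. By step 1, every surviving $z_i$ lies in $\Gamma$. Symmetrically, so does every surviving $z'_i$.

3. For fixed $i$, consider $x_{i,1}\to w_i$, $x_{i,2}\to z_i$ and the $k-2$ arcs of (e) with tails in $K_i$. These $k$ arcs are pairwise vertex-disjoint, since $N\ge k$. One of them avoids $S$, and its head lies in $\Gamma$. So every surviving $x_{i,j}$ reaches $\Gamma$. Symmetrically, every surviving $x'_{i,j}$ is reachable from $\Gamma$.

Thus $\Gamma$ contains all surviving vertices. So $D$ is minimally $k$-strong, and Theorem 3 is proved. ∎
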